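\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Signed graphs and minimal diagrams of alternating surface links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Boden and Karimi that reduced alternating diagrams of a link in a thickened surface minimize the crossing number and share a common writhe. To each abstract signed graph we assign a nonnegative integer, its defect. Under Reidemeister moves, the defect of the Tait graph changes exactly as the number of negative crossings does, and it is zero for a suitably colored reduced alternating diagram. Both parts of the theorem follow at once. The proof uses no state curves, no dual state lemma, and no parallels of diagrams.
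\end{abstract}

\maketitle

\section*{Introduction}

The first two Tait conjectures predict that a reduced alternating diagram of a classical link has as few crossings as possible, and that its writhe depends only on the link. They became theorems soon after the arrival of the Jones polynomial, through the work of Kauffman, Murasugi, and Thistlethwaite \cite{Kauffman-87, Murasugi-871, Murasugi-872, Thistlethwaite-87}. Adams, Fleming, Levin, and Turner extended the minimality statement to knots in thickened surfaces \cite{Adams}, and Boden and Karimi extended both statements to links \cite{BK}. Our purpose is to give a simpler proof of their theorem, which reads as follows (see Theorem \ref{thm:main} and Corollary \ref{cor:main}).

\begin{theorem*}
Let $D$ be a reduced alternating diagram of an oriented link $L$ in a thickened surface $\Si\times I$. Then no diagram of $L$ has fewer crossings than $D$, and every reduced alternating diagram of $L$ has the same writhe as $D$.
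\end{theorem*}

The proof in \cite{BK} uses Krushkal's homological refinement of the Kauffman bracket, and a later proof by Boden, Karimi, and Sikora uses the skein bracket \cite{BKS}. Both analyze how the curves of a state lie in $\Si$, and how this changes when one smoothing is switched, in order to arrive at a notion of adequacy. Both then reach the writhe by Stong's method \cite{Stong}: one shows that adequacy passes to $r$-parallels, adds kinks to match the framings of two diagrams, and compares the brackets of their $r$-parallels as $r\to\infty$. The shorter route to minimality alone in \cite{BK} goes through a dual state lemma for surfaces.

Our proof has none of these steps. We discard the surface and keep only one Tait graph $\Ga$, as an abstract signed graph. From the degree of its Potts polynomial and the inertia of its Goeritz form we define an integer $d(\Ga)$, the \emph{defect}, and we check three things:
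\begin{enumerate}
\item[(i)] $d(\Ga)\geq 0$ for every signed graph;
\item[(ii)] $d(\Ga)=0$ if $\Ga$ has only positive edges and no bridges;
\item[(iii)] a Reidemeister move changes $d(\Ga)$ and the number of negative crossings equally.
\end{enumerate}
The first two take a few lines, and the third is deletion and contraction together with completing the square. A reduced alternating diagram has a Tait graph as in (ii), so it minimizes the number of negative crossings. By symmetry it also minimizes the number of positive crossings, and the theorem follows. The genus of $\Si$ never enters, and the competing diagram need not be connected or cellularly embedded. The only theorems we quote are Reidemeister's theorem and Sylvester's law of inertia.

The ingredients are not new. The idea of playing the degree of the Jones polynomial against the signature is Murasugi's, who used it for links in $S^3$ \cite{Murasugi-872} and studied both invariants for weighted graphs \cite{Murasugi-89}. That work is the closest to ours, and for classical knots (i) is a form of his inequality between the two. The polynomial of a signed graph and its behavior under Reidemeister moves go back to \cite{Thistlethwaite-87, Kauffman-89}, and the quadratic form to \cite{Goeritz, GL}. For links in thickened surfaces, the graph moves are used by Silver and Williams \cite{SW}, the polynomial by Boninger \cite{Boninger}, and signatures in \cite{ILL, BCK}. What we add is the observation that these two invariants, taken on the same abstract graph, give a sharp bound on any surface with no genus correction. For this one must use one checkerboard coloring for the negative crossings and the opposite coloring for the positive ones (see Example \ref{ex:torus}).

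There are other approaches, which rest on more theory. Tagami bounds the numbers of positive and negative crossings of surface diagrams with a Khovanov-type homology \cite{Tagami}. Greene's method of definite surfaces \cite{Greene}, which compares one alternating diagram with another, is carried to thickened surfaces in \cite{Kindred, BDLW}. For classical links, a proof by way of the Links--Gould invariant has recently appeared \cite{CHKT}. The papers \cite{BK, BKS, Tagami} also treat adequate diagrams that are not alternating, and \cite{BK} gives an application to virtual links; we do not reprove those further results.

Section \ref{sec-1} translates diagrams and Reidemeister moves into signed graphs. Section \ref{sec-2} defines the defect and proves (i) and (ii) (Lemma \ref{lemma:bound}) and (iii) (Proposition \ref{prop:invariance}). The theorem is deduced in Section \ref{sec-3}.

\bigskip
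\noindent\emph{Notation.} Throughout, $\Si$ is a closed, connected, oriented surface and links are oriented. A diagram $D$ has $n_+(D)$ positive and $n_-(D)$ negative crossings. Graphs are finite and may have loops and multiple edges. If $a,b$ are vertices of a graph $H$, possibly equal, then $H/ab$ is the result of identifying them.

\section{Surface link diagrams and Tait graphs} \label{sec-1}
In this section, we set up the standard dictionary between diagrams and signed graphs, checking that it does not depend on planarity.

\subsection{Diagrams on surfaces}
As in \cite{BK}, links in $\Si\times I$ are taken up to isotopy and orientation preserving homeomorphism of $(\Si\times I,\Si\times\{0\})$. By Reidemeister's theorem, two diagrams of the same link are related by Reidemeister moves, each performed in a disk, and orientation preserving homeomorphisms of $\Si$.

The \emph{regions} of a diagram $D$ are the components of $\Si\sm D$. A crossing is \emph{nugatory} if some separating simple closed curve passes through it, from one corner to the opposite corner, and meets $D$ nowhere else. The diagram is \emph{reduced} if all its regions are disks and no crossing is nugatory. Such a diagram is necessarily connected. The diagram is \emph{alternating} if every arc from one crossing to the next is over at one end and under at the other.

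Rotating the overstrand of a crossing counterclockwise onto the understrand sweeps out two opposite corners. These have \emph{type $A$}, and the other two have \emph{type $B$}. Two facts can be read off from this definition.
\begin{enumerate}
\item[(C1)] Consecutive corners of a region have the same type if and only if the arc between them is over at one end and under at the other.
\item[(C2)] The corner inside the monogon of a kink has type $A$ if and only if the crossing is negative.
\end{enumerate}

\subsection{Tait graphs}
A \emph{coloring} of $D$ makes each region black or white, with different colors on the two sides of each arc. The \emph{Tait graph} of a colored diagram has a vertex for each black region, whether or not it is a disk, and an edge for each crossing, joining the regions at its two black corners. The edge is \emph{positive} if these corners have type $A$ and \emph{negative} otherwise. (This sign need not agree with the sign of the crossing.) Orientation preserving homeomorphisms of $\Si$ do not alter the signed graph.

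\begin{lemma} \label{lemma:moves}
Suppose $D$ and $D'$ differ by a Reidemeister move. A coloring of either one induces a coloring of the other. After possibly exchanging $D$ and $D'$, their Tait graphs $\Ga$ and $\Ga'$ are related in one of the following ways, where $\ep=\pm$, the vertex $u$ is new, and the vertices $a,b,c$ need not be distinct.
\begin{itemize}
\item[(1a)] $\Ga'$ is $\Ga$ with a loop of sign $\ep$ added. The new crossing has sign $\ep$.
\item[(1b)] $\Ga'$ is $\Ga$ with an edge $ua$ of sign $\ep$ added. The new crossing has sign $-\ep$.
\item[(2a)] $\Ga'$ is $\Ga$ with two edges $ab$ of opposite signs added.
\item[(2b)] $\Ga=H/ab$ for some $H$, and $\Ga'$ is $H$ with edges $ua,ub$ of signs $+,-$ added.
\item[(3)] For some $H$, the graph $\Ga$ is $H$ with edges $bc,ac,ab$ of signs $-\ep,-\ep,\ep$ added, and $\Ga'$ is $H$ with edges $ua,ub,uc$ of signs $\ep,\ep,-\ep$ added.
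\end{itemize}
\end{lemma}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=below:{$a=b$}] at (0,0.7) {};
\node at (1.1,0.7) {$\longrightarrow$};
\node[v,label=below:{$a$}] (a0) at (2,0.7) {};
\node[v,label=below:{$u$}] (u0) at (3,0.7) {};
\node[v,label=below:{$b$}] (b0) at (4,0.7) {};
\draw[thick] (a0) -- node[above] {$+$} (u0) -- node[above] {$-$} (b0);
\node[v,label=below:{$a$}] (a1) at (6.5,0) {};
\node[v,label=below:{$b$}] (b1) at (8.5,0) {};
\node[v,label=above:{$c$}] (c1) at (7.5,1.6) {};
\draw[thick] (a1) -- node[below] {$\ep$} (b1) -- node[right] {$-\ep$} (c1) -- node[left] {$-\ep$} (a1);
\node at (9.5,0.7) {$\longrightarrow$};
\node[v,label=below:{$a$}] (a2) at (10.4,0) {};
\node[v,label=below:{$b$}] (b2) at (12.4,0) {};
\node[v,label=above:{$c$}] (c2) at (11.4,1.6) {};
\node[v,label=below:{$u$}] (u2) at (11.4,0.6) {};
\draw[thick] (a2) -- node[above] {$\ep$} (u2) -- node[above] {$\ep$} (b2);
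\draw[thick] (u2) -- node[right] {$-\ep$} (c2);
\end{tikzpicture}
\caption{The moves (2b) and (3).}
\end{figure}

\begin{proof}
Keep the colors outside the disk of the move; they extend uniquely over the disk. Let $H$ be the signed graph formed by the black regions and the crossings of the complement of the disk. Each black arc on the boundary of the disk belongs to a vertex of $H$, and these are the vertices $a,b,c$. Either Tait graph arises from $H$ by identifying vertices that are joined by a black region of the disk, and adding the vertices and edges that lie inside the disk. So it suffices to look in the disk.

A first move gives (1a) or (1b) according as the monogon is white or black, with signs determined by (C2). A second move gives (2a) or (2b) according as the bigon is white or black, and the two signs are opposite by (C1). In a third move, the central triangle changes color; let $D'$ be the diagram in which it is black, and call it $u$. One side of the triangle is over at both ends, so by (C1) the three edges at $u$ do not all have the same sign. During the move, the crossing of each pair of strands passes across the third strand. This exchanges the colors of its corners and preserves their types. Hence $ua,ub,uc$ turn into $bc,ac,ab$ with their signs reversed.
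\end{proof}

A \emph{bridge} of a graph is an edge whose deletion increases the number of components.

\begin{lemma} \label{lemma:alternating}
A reduced alternating diagram $D$ with at least one crossing has a coloring whose Tait graph $\Ga$ has only positive edges and no bridges.
\end{lemma}

\begin{proof}
Each region is a disk, so by (C1) all of its corners have the same type. Color it black if the type is $A$ and white if it is $B$. Adjacent corners at a crossing have different types, so this is a coloring, and every edge of $\Ga$ is positive.

Draw the dual graph on $\Si$, with a vertex in each white region and an edge $e^*$ through each crossing $e$, meeting $D$ only there. Its faces correspond to the vertices of $\Ga$, and the faces on the two sides of $e^*$ correspond to the ends of $e$. If $e$ were a bridge, it would be the only edge leaving some set of vertices of $\Ga$. The union of the corresponding faces would have mod $2$ boundary $e^*$. Then $e^*$ would be a separating simple closed curve, and the crossing would be nugatory.
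\end{proof}

\section{The defect of a signed graph} \label{sec-2}
In this section, we define the defect, show that it is nonnegative, and compute how it responds to the moves of Lemma \ref{lemma:moves}.

\subsection{Definition and nonnegativity}
Set $y_+=t-1$, $y_-=t^{-1}-1$, and $q=2-t-t^{-1}$, so that
\begin{equation} \label{eqn:weights}
y_+y_-=q=-y_+-y_-.
\end{equation}
We write $\deg$ for the highest power of $t$ in a Laurent polynomial. Thus $\deg q=\deg y_+=1$ and $\deg y_-=0$.

Let $\Ga$ be a signed graph with vertex set $V$, edge set $E$, and signs $\ep(e)$, and let $E_+$ be its set of positive edges. For $S\subseteq E$, let $k(S)$ be the number of components of the graph $(V,S)$. The \emph{Potts polynomial} of $\Ga$ and its \emph{Goeritz form} on $\RR^V$ are
$$Z_\Ga=\sum_{S\subseteq E}q^{k(S)}\prod_{e\in S}y_{\ep(e)}
\qquad\text{and}\qquad
Q_\Ga(x)=\sum_{e=ab\,\in E}\ep(e)\,(x_a-x_b)^2.$$
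The polynomial $Z_\Ga$ is nonzero, since at a complex root of $q=1$ it takes the value $\prod_e(1+y_{\ep(e)})$, a power of $t$. Let $m(\Ga)$ be the largest dimension of a subspace of $\RR^V$ on which $Q_\Ga\leq 0$. By Sylvester's law, $m(\Ga)$ counts the negative and zero coefficients in any diagonalization of $Q_\Ga$.

\begin{definition}
The \emph{defect} of $\Ga$ is $d(\Ga)=|E_+|+m(\Ga)-\deg Z_\Ga$.
\end{definition}

\begin{lemma} \label{lemma:bound}
Every signed graph has $d(\Ga)\geq 0$. If $\Ga$ has only positive edges and no bridges, then $d(\Ga)=0$.
\end{lemma}

\begin{proof}
The term of $Z_\Ga$ indexed by $S$ has degree $f(S)=|S\cap E_+|+k(S)$. Neither removing a negative edge from $S$ nor adding a positive edge to $S$ can decrease $f$. Therefore
$$\deg Z_\Ga\leq f(E_+)=|E_+|+k(E_+).$$
The vectors that are constant on each component of $(V,E_+)$ form a subspace of dimension $k(E_+)$ on which $Q_\Ga\leq 0$. Hence $k(E_+)\leq m(\Ga)$, and so $d(\Ga)\geq0$.

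If $E=E_+$, then $Q_\Ga$ is positive outside this subspace, so $m(\Ga)=k(E)$. If in addition there are no bridges, then each proper subset $S\subset E$ omits some edge $e$ and satisfies $f(S)\leq f(E\sm\{e\})=f(E)-1$. Thus $\deg Z_\Ga=f(E)=|E|+k(E)$, and $d(\Ga)=0$.
\end{proof}

\subsection{Behavior under Reidemeister moves}

\begin{proposition} \label{prop:invariance}
For a colored diagram $D$ with Tait graph $\Ga$, the integer $n_-(D)-d(\Ga)$ is unchanged by Reidemeister moves.
\end{proposition}

\begin{proof}
We claim that passing from $\Ga$ to $\Ga'$ in Lemma \ref{lemma:moves} has the following effect, where $\Delta$ denotes the increase in a quantity.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|ccc|c}
\text{Move} & Z_{\Ga'}/Z_\Ga & \Delta|E_+| & \Delta m & \Delta\deg Z & \Delta d\\ \hline\hline
\text{(1a)},\ \ep=+ & t & 1&0&1&0\\
\text{(1a)},\ \ep=- & t^{-1} & 0&0&-1&1\\
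\text{(1b)},\ \ep=+ & -y_- & 1&0&0&1\\
\text{(1b)},\ \ep=- & -y_+ & 0&1&1&0\\ \hline
\text{(2a)} & 1 & 1&0&0&1\\
\text{(2b)} & q & 1&1&1&1\\ \hline
\text{(3)},\ \ep=+ & y_+ & 1&0&1&0\\
\text{(3)},\ \ep=- & y_- & -1&1&0&0
\end{array}
$$
The claim suffices, because the last column is also $\Delta n_-$: it is $1$ for a negative kink or a second move, and $0$ for a positive kink or a third move. Only the columns $Z_{\Ga'}/Z_\Ga$ and $\Delta m$ need proof.

\smallskip
\emph{The polynomial.} An isolated vertex multiplies $Z$ by $q$. For an edge $e$ of any signed graph $G$, sorting the subsets $S$ by whether they contain $e$ gives
\begin{equation} \label{eqn:dc}
Z_G=Z_{G-e}+y_{\ep(e)}Z_{G/e},
\end{equation}
where $G/e$ is $G-e$ with the ends of $e$ identified. So (1a) multiplies $Z$ by $1+y_\ep=t^{\pm1}$, and (1b) multiplies it by $q+y_\ep=-y_{-\ep}$. Applying \eqref{eqn:dc} to both new edges and using \eqref{eqn:weights}, we find
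\begin{align*}
\text{(2a)}\qquad Z_{\Ga'}&=Z_\Ga+(y_++y_-+y_+y_-)\,Z_{\Ga/ab}=Z_\Ga,\\
\text{(2b)}\qquad Z_{\Ga'}&=(q+y_++y_-)\,Z_H+y_+y_-\,Z_{H/ab}=qZ_\Ga.
\end{align*}
As in \cite{Kauffman-87}, the third move follows from the second. Let $P$ be $H$ with edges $ab,ac$ of signs $\ep,-\ep$ added. Apply \eqref{eqn:dc} to the edge $bc$ of $\Ga$ and use (2a); then apply it to the edge $ua$ of $\Ga'$ and use (2b). This gives
$$Z_\Ga=Z_P+y_{-\ep}Z_{H/bc}\qquad\text{and}\qquad Z_{\Ga'}=qZ_{H/bc}+y_\ep Z_P=y_\ep Z_\Ga.$$

\smallskip
\emph{The form.} Moves (1a) and (2a) do not change $Q$. For (1b) and (3), expanding the squares shows that, respectively,
$$Q_{\Ga'}=Q_\Ga+\ep\,(x_u-x_a)^2\qquad\text{and}\qquad Q_{\Ga'}=Q_\Ga+\ep\,(x_u-x_a-x_b+x_c)^2.$$
In each case the expression in parentheses can replace $x_u$ as a coordinate. So $\Delta m=0$ if $\ep=+$, and $\Delta m=1$ if $\ep=-$. For (2b), we have
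$$Q_{\Ga'}=Q_H+(x_b-x_a)(2x_u-x_a-x_b).$$
If $a=b$, this is $Q_\Ga$ with one unused variable, so $\Delta m=1$. If $a\neq b$, then $Q_\Ga$ is obtained from $Q_H$ by substituting $x_a$ for $x_b$. Hence $Q_H=Q_\Ga+(x_b-x_a)\ell$ for a linear form $\ell$ not involving $x_u$, and
$$Q_{\Ga'}=Q_\Ga+(x_b-x_a)(2x_u-x_a-x_b+\ell).$$
The two factors can replace $x_b$ and $x_u$ as coordinates, neither of which occurs in $Q_\Ga$. Their product is a difference of two squares, so again $\Delta m=1$.
\end{proof}

\section{The Tait conjectures for surface links} \label{sec-3}
In this section, we show that a reduced alternating diagram minimizes the crossings of each sign separately, and we deduce the theorem of the introduction.

\begin{theorem} \label{thm:main}
Let $D$ be a reduced alternating diagram on $\Si$, and let $D'$ be any diagram of the same oriented link in $\Si\times I$. Then $n_-(D)\leq n_-(D')$ and $n_+(D)\leq n_+(D')$.
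\end{theorem}

\begin{proof}
We may assume that $D$ has a crossing. Color $D$ as in Lemma \ref{lemma:alternating}, and carry the coloring along a sequence of Reidemeister moves and homeomorphisms from $D$ to $D'$. Let $\Ga$ and $\Ga'$ be the Tait graphs of $D$ and $D'$. By Proposition \ref{prop:invariance} and Lemma \ref{lemma:bound},
$$n_-(D')-n_-(D)=d(\Ga')-d(\Ga)=d(\Ga')\geq 0.$$
Now switch every crossing of $D$ and of $D'$. The resulting diagrams again represent a common link, the first is still reduced and alternating, and the roles of $n_+$ and $n_-$ are exchanged. The inequality just proved therefore gives $n_+(D)\leq n_+(D')$.
\end{proof}

\begin{corollary} \label{cor:main}
A reduced alternating diagram of an oriented link in $\Si\times I$ realizes the crossing number of the link, and its writhe depends only on the link.
\end{corollary}

\begin{proof}
The first statement is the sum of the two inequalities in Theorem \ref{thm:main}. If $D$ and $D'$ are both reduced and alternating, the theorem applies in both directions, so $n_\pm(D)=n_\pm(D')$. In particular the writhes $n_+-n_-$ agree.
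\end{proof}

Switching the crossings exchanges the types of all corners, so the two halves of Theorem \ref{thm:main} use opposite colorings. The next example shows why this matters in positive genus.

\begin{example} \label{ex:torus}
Three straight curves of slopes $0,1,\infty$ in general position cut the torus into a hexagon and two triangles. Choose the three crossings so that the corners of the hexagon have type $A$. This gives a reduced alternating diagram. With the hexagon black, the Tait graph is one vertex with three positive loops, so $Z=qt^3$, $m=1$, and $d=3+1-4=0$.

Now switch all three crossings. With the triangles black, the Tait graph is two vertices joined by three positive edges, so $Z=q^2+q(t^3-1)$, $m=1$, and again $d=0$. Had we kept the hexagon black, we would have found $Z=qt^{-3}$ and $d=0+1+2=3$, and the resulting lower bound on $n_-$ would have been vacuous.
\end{example}

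The inequalities of Theorem \ref{thm:main} remain true for adequate diagrams \cite{BK, BKS}, which need not have a coloring at all. This suggests a question.

\begin{problem}
Is there an elementary nonnegative quantity, defined for all surface link diagrams, that changes as $n_-$ does under Reidemeister moves and vanishes on adequate diagrams?
\end{problem}

\end{document}
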